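# The definability lattice of Euclidean and Minkowski geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first-order reducts of Euclidean geometry and of Minkowski spacetime in every dimension $d\ge3$. They are the pure set, one linear structure for each Galois extension of fields of real algebraic numbers, affine geometry, and the geometry itself. Consequently, a concept of any arity can serve as the only primitive notion if and only if it is not affinely invariant. The main step holds for every connected irreducible symmetry group containing the translations and positive dilations: an invariant semialgebraic structure defines betweenness exactly when it is unstable. We also answer the three open problems of Madarász, Stannett and Székely.

## 1. Introduction

Let $V=\mathbb R^d$, $d\ge2$. A *concept* of a structure is a relation definable in it without parameters. A structure $N$ on the same set as $M$ is a *reduct* of $M$, written $N\le M$, if its relations are concepts of $M$. We identify structures with the same concepts. A relation on $V$ is *field-definable* if it is definable without parameters in the real field.

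Let $\mathrm{Bw}$ be betweenness, and let $\mathrm{Aff}=(V,\mathrm{Bw})$ be affine geometry. For $q=x_1^2+\dots+x_p^2-x_{p+1}^2-\dots-x_d^2$ put
$$\mathcal E_q=(V,\mathrm{Bw},\equiv),\qquad xy\equiv zw\iff q(x-y)=q(z-w).$$
This is Euclidean geometry for $p=d$ and Minkowski spacetime for $p=1$. Its automorphisms are the *similarities*, the affine maps whose linear part multiplies $q$ by a nonzero constant.

### Previous results

Which concepts generate a geometry is a classical question.

- For Euclidean geometry, Pieri [Pie] showed that the relation $xy\equiv xz$ suffices, and Scott [Sc] that a symmetric right-triangle relation does. Beth and Tarski [BT] showed that equilaterality suffices exactly when $d\ge3$. Tarski [T] gave a necessary condition for ternary relations in the plane.
- For Minkowski spacetime with $d\ge3$, lightlike relatedness suffices. This is the definability form of the Alexandrov–Zeeman theorem [Pa]. The other binary concepts are treated in [AMNS].
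- Kaplan and Simon [KS] proved that $(\mathbb Q^n,\,x+y-z)$ has no proper nontrivial reduct.

The most general tool so far is the following theorem of Madarász, Stannett and Székely [MSS1, Theorem 5.1.2].

> **Erlangen theorem.** Suppose a structure on $V$ has finitely many relations, all field-definable, and has $\mathrm{Bw}$ as a concept. Then its concepts are the field-definable relations invariant under its affine automorphisms.

It holds over every ordered field and, with collinearity in place of $\mathrm{Bw}$, over every field with more than two elements. It was used to prove Andréka's conjecture [MSS2] and was extended to expansions of fields in [St].

The Erlangen theorem and its extension *assume* that lines are definable. So they do not decide whether a given relation generates the geometry, and they do not see reducts in which lines are lost. We remove this assumption.

### New results

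Let $K$ be a subfield of $\mathbb R$. A relation on $V$ is *$K$-affine* if it is a Boolean combination of equations $\sum\lambda_ix_i=0$ with $\lambda_i\in K$ and $\sum\lambda_i=0$. Applying $\sigma\in\operatorname{Aut}K$ to the coefficients of such a relation $R$ gives a relation $R^\sigma$. This is well defined, because $R^\sigma$ is the image of $R$ under any $\sigma$-semilinear bijection of the $K$-vector space $V$.

For a Galois extension $K/k$, possibly infinite, let $\mathrm{Lin}(K/k)$ be the structure whose relations are the $K$-affine relations fixed by $\operatorname{Gal}(K/k)$. For example, $z-x=\pm\sqrt2\,(y-x)$ is a relation of $\mathrm{Lin}(\mathbb Q(\sqrt2)/\mathbb Q)$.

**Theorem A.** *Let $d\ge3$, and let $q$ have any signature. The reducts of $\mathcal E_q$ are exactly*
$$(V,=)\;<\;\mathrm{Lin}(K/k)\;<\;\mathrm{Aff}\;<\;\mathcal E_q,$$
*where $K/k$ ranges over the Galois extensions of fields of real algebraic numbers. We have $\mathrm{Lin}(K/k)\le\mathrm{Lin}(K'/k')$ if and only if $K\subseteq K'$ and $k\subseteq k'$. For any two reducts, $M\le M'$ if and only if $\operatorname{Aut}M'\subseteq\operatorname{Aut}M$.*

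*For $d=2$, the same list without $\mathcal E_q$ gives all reducts of $\mathrm{Aff}$.*

In particular, this lists all subalgebras of the concept algebra of special relativity. The lattice of reducts depends only on the complete theory, so it is the same over every real closed field.

**Corollary B.** *Let $d\ge3$, and let $R$ be a semialgebraic relation on $V$ invariant under the similarities of $q$. The following are equivalent:*

1. *$\mathrm{Bw}$ and $\equiv$ are concepts of $(V,R)$;*
2. *every permutation of $V$ preserving $R$ is a similarity;*
3. *$R$ is not preserved by the single map $(x_1,\dots,x_d)\mapsto(2x_1,x_2,\dots,x_d)$.*

By Tarski's decision procedure, it is therefore decidable whether a given formula can serve as the only primitive notion. The implication (3)⇒(2) is an Alexandrov–Zeeman theorem for all such relations at once.

Call a group $G=T\rtimes H$ *admissible* if $T$ is the translation group of $V$ and $H\le \mathrm{GL}(V)$ is connected, semialgebraic, irreducible on $V$, and contains the positive scalars. A structure on $V$ is *$G$-invariant* if its relations are semialgebraic (real parameters allowed) and preserved by $G$. A *reflection* is a linear involution whose fixed space is a hyperplane.

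**Theorem C.** *Let $d\ge2$, let $G$ be admissible, and let $M$ be $G$-invariant. The following are equivalent:*

(a) *$\mathrm{Bw}$ is a concept of $M$;*

(b) *$M$ defines, with parameters, a one-dimensional subset of $V$;*

(c) *$M$ is unstable.*

*If $M$ is also preserved by a reflection, they are equivalent to:*

(d) *$M$ is not strongly minimal.*

A reflection is needed for (d), as complex collinearity on $\mathbb C^2$ shows.

For the Euclidean plane, Theorem C determines all reducts that are not strongly minimal (§7). We do not classify its strongly minimal reducts. That question is tied to the two-dimensional case of Peterzil's conjecture; see [C].

## 2. Conventions and quoted results

In §§3–6, $G$ is admissible and $M$ is $G$-invariant. *Definable* and *interpretable* refer to $M$ and allow parameters. Interpretable sets can be identified with semialgebraic sets. The finite members of a semialgebraic family have bounded size, so finiteness is a definable condition in $M$. *Nash* means semialgebraic and analytic. We use semialgebraic dimension theory, choice and generic smoothness freely.

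A *$\emptyset$-family* is a family $(Z_a)$ given by one formula of $M$ without parameters. Every definable set lies in such a family, and $gZ_a=Z_{ga}$ for $g\in G$. The family usually has other members too. The main difficulty is that $M$ has no evident way to quantify over $G$ itself.

By irreducibility, the $H$-orbit of a nonzero vector spans $V$, and likewise for covectors. Since $H$ is connected, the $h\in H$ that send such a vector or covector into a given proper subspace form a nowhere dense analytic set. So finitely many conditions of this kind can be avoided simultaneously.

A stable theory is *1-based* if $\mathrm{Cb}(\mathrm{stp}(a/A))\subseteq\mathrm{acl}^{eq}(a)$ for all tuples $a$ and sets $A$. Naming parameters does not affect this property [P2, Ch. 4]. We use the following published results.

**(F1)** An unstable structure interpretable in the real field interprets an infinite linear order [HO]. Every semialgebraic linear order embeds semialgebraically in some lexicographically ordered $\mathbb R^n$ [Ra].

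**(F2)** A stable structure with semialgebraic relations on a one-dimensional semialgebraic set is 1-based [HOP].

**(F3)** Suppose a dense o-minimal structure defines a family of plane curves, indexed by an open two-dimensional box, any two of which have finite intersection. Then it defines a real closed field [PS].

**(F4)** An ordered field interpretable in a real closed field is semialgebraically isomorphic to that field [OPP]. Over $\mathbb R$ the isomorphism is unique. By compactness, these isomorphisms are uniformly semialgebraic in families.

**(F5)** A semialgebraic group has a Lie group structure with finitely many components. Semialgebraic subgroups are closed, and semialgebraic homomorphisms are continuous. Semialgebraic subgroups satisfy the descending chain condition, over any real closed field [P1].

**(F6)** In a 1-based group, every definable subset of a Cartesian power is a Boolean combination of cosets of $\mathrm{acl}^{eq}(\emptyset)$-definable subgroups. Every connected definable subgroup of a power is $\mathrm{acl}^{eq}(\emptyset)$-definable [HP].

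**(F7)** For fixed $d$ and $D$, any $s$ polynomials of degree at most $D$ on $\mathbb R^d$ realize $O(s^{d-1})$ sign patterns on the zero set of a nonzero polynomial of degree at most $D$ [BPR].

Each of (a)–(d) holds for $M$ if and only if it holds for some finite sublanguage. So in §§3–5 we assume that the language is finite.

## 3. Small sets

Call a semialgebraic subset of $V$ *small* if its dimension is less than $d$. Say that $M$ *splits* if it defines a set $X\subseteq V$ such that neither $X$ nor $V\setminus X$ is small.

**Lemma 3.1.** *If $M$ splits, it is unstable. Whether or not $M$ splits, for every definable family $(Z_a)_{a\in V^n}$ of subsets of $V$, the set $\{a: Z_a\text{ is small}\}$ is definable.*

*Proof.* Suppose $X$ witnesses splitting, and let $\mathcal X$ be a $\emptyset$-family containing $X$. Stratify $V$ compatibly with $X$. The strata of dimension at most $d-2$ do not disconnect $V$. So, after a translation, there is a smooth $f$ with $f(0)=0$ and $\ell=df(0)\ne0$ such that $X$ agrees with $\{f>0\}$ near $0$, off $\{f=0\}$.

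If $\ell(x)\neq0$ and $t$ is large, then $x\in tX$ if and only if $\ell(x)>0$. Consequently, given a half-space $\{\ell\circ h>c\}$ with $h\in H$, and a finite set missing its boundary, some member of $\mathcal X$ has the same trace on that set. This gives the order property.

Choose $h_1,\dots,h_d$ so that the $\ell\circ h_i$ are linear coordinates. The $N^d$ points with coordinates in $\{1,\dots,N\}$ are pairwise separated by $dN$ members of $\mathcal X$. Every non-small set contains a $G$-image of this grid. On the other hand, each small $Z_a$ lies in the zero set of a nonzero polynomial of bounded degree. By (F7), $dN$ members of $\mathcal X$ can pairwise separate only $O(N^{d-1})$ of its points. So, for one large $N$, the set $Z_a$ is non-small exactly when it has $N^d$ points pairwise separated by $dN$ members of $\mathcal X$. This condition is first-order.

If $M$ does not split, we use the majority rule familiar from generically stable types. Let the family be semialgebraic over a finitely generated field $k_0$. Choose $2nd+1$ points of $V$ whose coordinates are algebraically independent over $k_0$. For any $a\in V^n$, additivity of transcendence degree shows that at most $nd$ of these points fail to be generic over $k_0(a)$. Either $Z_a$ or its complement is small. Hence $Z_a$ is small exactly when it contains at most $nd$ of the chosen points. ∎

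Let $m$ be the least dimension of an infinite definable subset of $V$.

**Proposition 3.2.**

1. *There are a definable $P\subseteq V$ of dimension $m$ and a definable $\Psi\subseteq V\times P$ with finite fibres $\Psi(x)$, such that $\Psi$ contains the graph of a nonconstant Nash map $\varphi$ on an open ball.*
2. *There are a definable $Q\subseteq V$ of dimension $m$ and a definable $\Phi\subseteq V\times Q^d$ with finite fibres in both directions, whose projection $U\subseteq V$ is not small.*

*Proof.* (1) If $m=d$, take the diagonal. Otherwise let $P$ be definable of dimension $m$. We claim that, for some $g\in G$, there is a definable family of small sets indexed by $gP$ whose union is not small.

Suppose not. Taking unions one index at a time, we see that every definable family of small sets indexed by a product $g_1P\times\dots\times g_nP$ has small union. Let $Y=Y_a$ be a small member of a $\emptyset$-family, and let $h\in H$. Since $Y_a+v=Y_{(a_1+v,\dots,a_n+v)}$,
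$$Y+hP\subseteq\bigcup\Big\{Y_b:\ b\in\prod_{i}(a_i+hP),\ Y_b\text{ small}\Big\}.$$
By Lemma 3.1 the right side is definable, and by our supposition it is small. Starting from $Y=\{0\}$, we find that every sumset $h_1P+\dots+h_dP$ is small. But $P$ contains a smooth curve with a tangent vector $v\ne0$. If the $h_iv$ form a basis, the sumset has interior. This proves the claim.

Replace $P$ by $gP$, and let $(W_t)_{t\in P}$ be the family. The relation $\{(x,t):x\in W_t\}$ has dimension at most $m+d-1$. Its fibre over any $x$ is finite or has dimension $m$. So the $x$ with infinite fibre form a small set. Remove them to obtain $\Psi$. Its domain is not small, so it has a Nash section $\varphi$ over a ball. This section is nonconstant because each $W_t$ is small.

(2) Take $x_0$ with $d\varphi(x_0)\ne0$. Choose $g_1,\dots,g_d\in G$ fixing $x_0$ so that $\bar\varphi=(g_i\varphi g_i^{-1})_{i\le d}$ is an immersion at $x_0$. Put
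$$Q=\bigcup_i g_iP,\qquad \Phi_0=\{(x,t_1,\dots,t_d):(x,t_i)\in g_i\Psi\text{ for all }i\}.$$
The relation $\Phi_0$ has finite fibres over $V$, so $\dim\Phi_0\le d$. Thus the tuples $\bar t$ with infinite fibre form a set of dimension less than $d$. Remove them to obtain $\Phi$. Since $\bar\varphi$ is injective near $x_0$, the projection of $\Phi$ contains all points near $x_0$ outside a small set. ∎

## 4. The stable case

**Proposition 4.1.** *If $M$ is stable, then $m\neq1$.*

*Proof.* Suppose $m=1$. Since $M$ does not split, the set $U$ of Proposition 3.2 has small complement. By Noetherianity of the Zariski topology, finitely many translates of $U$ cover $V$. So there are a finite set $A$ and an $A$-definable one-dimensional set $C$ such that, in every elementary extension, all elements are algebraic over $A\cup C$.

The structure induced on $C$ is 1-based by (F2), and $C$ is stably embedded. It follows that $M$ is 1-based. Indeed, name $A$. Given a tuple $a$ and a model $N$, choose a tuple $c$ from $C$ with $a\in\mathrm{acl}(c)$ and with $c$ independent from $N$ over $a$. Then
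$$\mathrm{Cb}(a/N)\subseteq\mathrm{acl}^{eq}(\mathrm{Cb}(c/N))\subseteq\mathrm{acl}^{eq}(c)\cap N^{eq}\subseteq\mathrm{acl}^{eq}(a).$$

Now forget the names, and extend $M$ and $G$ to a saturated real closed field. Let $p$ be a global nonalgebraic type containing $C$, and let $(C_b)$ be a $\emptyset$-family containing $C$. By stability, the set $\{b:C_b\in p\}$ is definable. By 1-basedness, its code is algebraic over some point $x$. The stabilizer $G_x$ has no proper semialgebraic subgroup of finite index, so it fixes this code. Thus $gC\in p$, and so $C\cap gC$ is infinite, for every $g\in G_x$. The existence of a point $x$ with this last property transfers to $\mathbb R$.

Let $D_1,\dots,D_r$ be the one-dimensional irreducible components of the Zariski closure of $C$. The sets $\{g\in G_x:gD_i=D_j\}$ cover $G_x$, and each is empty or a coset of the stabilizer of $D_i$. One of these stabilizers has full dimension, so it equals the connected group $G_x$. But the $G_x$-orbit of a point other than $x$ is a connected union of rays not contained in a line. It has dimension at least two and cannot lie in $D_i$. ∎

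**Proposition 4.2.** *If $M$ is stable and preserved by a reflection, then $M$ is strongly minimal.*

*Proof.* Suppose not. Then $M$ defines an infinite, coinfinite subset of $V$. Since $M$ does not split, $m<d$. By Proposition 4.1, $m\ge2$.

Let $P$ be definable of dimension $m$, and let $P_i$ be the $m$-dimensional irreducible components of its Zariski closure. The translations preserving $P_i$ form a proper linear subspace $W_i$.

Write the reflection as $x\mapsto x-\ell(x)u$. After conjugating by an element of $H$, we may assume that $u$ lies in no $W_i$, and that $\ell$ is nonconstant on a connected smooth $m$-dimensional piece of $P$. The automorphism $\rho_t(x)=x-(\ell(x)-t)u$ fixes the hyperplane $\{\ell=t\}$ pointwise. So, for all $t$ in some interval, the definable set $P\cap\rho_tP$ has dimension at least $m-1\geq 1$. By minimality it has dimension $m$.

Hence there are $i,j$ and $t\ne t'$ with $\rho_tP_i=P_j=\rho_{t'}P_i$. Then $(t-t')u\in W_j$, a contradiction. ∎

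## 5. Unstable structures define betweenness

Throughout this section $M$ is unstable.

### Local coordinates

An *arc* is an interpretable linear order together with a semialgebraic order-isomorphism onto an open real interval. The isomorphism need not be definable in $M$; we use it to speak of Nash maps. The structure induced by $M$ on an arc is o-minimal. Open subintervals and $G$-images of arcs are arcs. Finitely many arcs can be joined end to end, with single points between them, to form an arc.

An arc exists. By (F1), $M$ interprets an infinite linear order, which we regard as a subset of lexicographic $\mathbb R^n$. Let $j$ be maximal such that some fibre $J$ over the first $j$ coordinates is infinite. Then $J$ is convex, and the next coordinate is a monotone map $J\to\mathbb R$ with finite fibres. Choose $\alpha<\beta$ with $[\alpha,\beta]$ in its image. The preimage of $(\alpha,\beta)$ is an interval with endpoints in $J$, so it is definable. Identify two of its points when only finitely many points lie between them. The quotient is an arc.

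**Lemma 5.1.** *For every arc $I$ there is a definable Nash diffeomorphism from a nonempty open subset of $V$ onto an open box in $I^d$.*

*Proof.* We use the following observation.

($*$) *If a definable relation $E\subseteq D^n\times I$ has finite fibres over $D^n$ and infinite projection to $I$, then some definable partial map $D\to I$ has infinite image.*

For $n=1$, take the $j$-th element of each fibre, for a suitable $j$. For $n>1$, either fixing the first coordinate at some value leaves an infinite projection, and we use induction, or the projection of $E$ to $D\times I$ has finite fibres.

*Step 1: a curve.* By ($*$), some definable partial map $f:V\to I$ has infinite image. It has a continuous section over an interval. So there is a point $z$ such that $f$ takes infinitely many values on every neighbourhood of $z$. Translate the data of Proposition 3.2(2) so that $z$ is interior to $U$. Applying ($*$) to $f\circ\Phi^{-1}$ gives a definable partial map $f':Q\to I$ with infinite image.

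Every infinite fibre of $f'$ has dimension $m=\dim Q$, so there are only finitely many such fibres. The union $C$ of the finite fibres is definable and one-dimensional. In particular $m=1$. Choose a regular Nash curve $\gamma$ in $C$ with $f'(\gamma(s))=s$.

*Step 2: a submersion.* Move $P,\Psi,\varphi$ by an element of $G$ so that $\varphi\circ\gamma$ is defined and has nonzero derivative at some $s_0$. Since $\dim P=1$, the map $\varphi$ has constant rank one near $\gamma(s_0)$. So there is a Nash submersion $s(x)$ near this point with $\varphi(x)=\varphi(\gamma(s(x)))$.

The set $P_0$ of points having infinitely many $\Psi$-preimages in $C$ is finite, because $\dim(\Psi\cap(C\times P))\le1$. The definable relation
$$\{(x,f'(y)):\ y\in C,\ \Psi(x)\cap\Psi(y)\not\subseteq P_0\}$$
has finite fibres over $V$, and it contains the graph of $s$ over a nonempty open set. For a suitable $j$, the $j$-th elements of its fibres give a definable partial map $f_1:V\to I$ that is a Nash submersion near some point $x_0$.

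*Step 3: one sheet.* Choose $g_1=1,g_2,\dots,g_d\in G$ fixing $x_0$ so that the maps $f_i=g_if_1g_i^{-1}$, with values in the arcs $g_iI$, have independent differentials at $x_0$. Then the image of $\bar f=(f_1,\dots,f_d)$ has interior.

Let $\{y_1,\dots,y_r\}$ be the fibre over a generic point of that interior. The preimage $W$ of a small box about this point is a disjoint union of open sets $W_i\ni y_i$, each mapped Nash-diffeomorphically onto the box. Number the $y_i$ in decreasing order of a linear form that separates them, and put $v=y_1-y_r$. Then $y_i=y_j+v$ only for $(i,j)=(1,r)$. If the box is small enough, $W\cap(W+v)$ is therefore a definable neighbourhood of $y_1$ inside $W_1$. Shrinking it, we get a definable Nash diffeomorphism onto a box in $\prod_i g_iI$.

*Step 4: one arc.* Some $G$-image of a coordinate curve of this map passes through $y_1$ with a tangent on which no $df_i$ vanishes. A short piece of that curve is definable. It gives definable Nash diffeomorphisms between neighbourhoods of $f_i(y_1)$ in $g_iI$ and of $f_1(y_1)$ in $I$. Compose with these. ∎

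By translation, every point of $V$ has such local coordinates, with values in a translate of $I$.

**Lemma 5.2.** *$M$ interprets an ordered field.*

*Proof.* Let $(C_a)$ be a $\emptyset$-family containing a one-dimensional subset of $V$. The sets
$$A=\{a:C_a\text{ is small and infinite}\},\qquad S=\{(a,x):a\in A,\ x\in C_a\}$$
are $G$-invariant, and they are definable by Lemma 3.1. Take $a$ generic in $A$ and $x$ generic in $C_a$, in the semialgebraic sense. Near these points, $S\to A$ is a submersion of Nash manifolds, with fibres of some dimension $k$, where $0<k<d$.

Use definable local coordinates at $x$ and at the entries of $a$. Near $a$, the set $A$ is a graph over some of the coordinates, which we call $\tau$. After permuting the coordinates of $x$, we can write $S$ locally as
$$x''=\psi(\tau,x'),$$
where $x'$ consists of $k$ coordinates and $x''$ of the remaining $d-k$. On a small box, $\psi$ is definable and Nash.

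The map $\theta(a,x)=(x,T_xC_a)$ is equivariant under elements of $G$ near the identity. The $G$-orbit of $(x,T_xC_a)$ submerses onto $V$. It has dimension greater than $d$, because the connected group $H$ fixes no $k$-dimensional subspace. In coordinates, $\theta=(x',\psi,\partial\psi/\partial x')$. So, as functions of $\tau$, the map $\psi$ has rank $d-k$ and the map $(\psi,\partial\psi/\partial x')$ has larger rank. Hence some pair $(\psi_i,\partial\psi_i/\partial x'_j)$ has rank two in $\tau$.

In $\psi_i$, freeze all variables except $s=x'_j$ and two suitable coordinates of $\tau$. This gives a definable Nash function $\chi(s;\tau_1,\tau_2)$ on a small box whose value and $s$-derivative at one point $s_0$ determine $(\tau_1,\tau_2)$. Distinct Nash functions on an interval agree at only finitely many points. So the graphs of the functions $\chi(\cdot\,;\tau_1,\tau_2)$ have pairwise finite intersections. Join the arcs involved into one arc and apply (F3). ∎

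By (F4), we identify every interpretable ordered field $F$ with $\mathbb R$. Then $F$ is an arc, and all semialgebraic subsets of its powers are definable. Lemma 5.1 with $I=F$ gives an open ball $B\subseteq V$ such that
$$\text{every semialgebraic subset of }B^n\times F^{n'}\text{ is definable.}\tag{1}$$

### From a ball to the whole space

**Lemma 5.3.** *Every semialgebraic relation on $V$ is definable.*

*Proof.* We continue the segments in $B$ to whole lines by a definable form of analytic continuation.

A *chart* is an interpretable ordered field $F$ together with a definable bijection from a subset of $V$ onto $(0,1)^d\subseteq F^d$. No continuity is required, so being a chart is a first-order condition on the parameters. By (1), there is a $\emptyset$-family of charts $(F_b,\ \phi_b:U_b\to(0,1)^d)$, $b\in A$, in which one domain is an open cube. The maps $\phi_b$ form a semialgebraic family by (F4). Also $\phi_{gb}=\phi_bg^{-1}$ for $g\in G$, because $\mathbb R$ has no nontrivial automorphism.

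*Dimension is definable in families.* The domains $U_b$ include all translates of a cube. So for definable $Z\subseteq V$,
$$\dim Z=\max_b\dim\phi_b(Z\cap U_b).$$
Each dimension on the right is expressible using the order of $F_b$. For subsets of $V^n$, use induction and the fibre-dimension formula.

*Smoothness is definable in families.* Fix $r\ge1$. Let $E=\{(b,x):x\in U_b\}$, and let $E'\subseteq E$ consist of the pairs for which $\phi_b$ is not a local $C^r$-diffeomorphism at $x$. Then $\dim E'<\dim E=\dim A+d$. Both sets are $G$-invariant, and $G$ is transitive on $V$. So for *every* $x\in V$,
$$\dim E'_x<\dim E_x=\dim A.$$
Hence $Z$ is a $C^r$ submanifold near $x$ if and only if $\phi_b(Z\cap U_b)$ is one near $\phi_b(x)$ for all $b\in E_x$ outside a set of dimension less than $\dim A$. This is a definable condition. In the same way we can express that a definable map from an interpretable ordered field to $V$ is continuous.

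*Continuation.* A *path* is an interpretable ordered field together with a definable map from its interval $(0,1)$ to $V$. By (1) and $G$-invariance, some $\emptyset$-family of paths contains all affinely parametrized open segments. The images $Z$ of the paths in this family form a semialgebraic family of sets of dimension at most one. Choose $r$ so that the image of any such $Z$ under any affine map $V\to\mathbb R^2$ lies on an algebraic curve of degree at most $r$.

Call a path of the family *good* if it is continuous and its image $Z$ is a one-dimensional $C^r$ submanifold. This is a definable condition. We claim that if such a $Z$ contains a segment of a line $L$, then $Z\subseteq L$.

The points of $Z$ near which $Z$ coincides with $L$ form a nonempty open subset of $Z$. Since $Z$ is connected, it suffices to show that this subset is closed. Near a limit point, $Z$ is the graph of a $C^r$ map over $L$. Let $f(t)$ be one of its coordinates, with the limit point at $t=0$. By semialgebraicity, $f$ vanishes on one side of $0$, so $f(t)=o(t^r)$.

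Suppose $f$ is nonzero on the other side. There it satisfies an equation $\pi(t,f(t))=0$ with $\pi\ne0$ and $\deg\pi\le r$. Dividing by a power of the second variable, we may assume $\pi(t,0)\not\equiv0$. But then $\pi(t,0)=O(|f(t)|)=o(t^r)$, which is impossible. This proves the claim.

Thus, for distinct $x,y\in B$ and any $z\in V$, the point $z$ lies on the line $xy$ if and only if the image of some good path contains both $z$ and the segment $[x,y]$. This is a definable condition. Every point of $V$ is the intersection of two distinct lines that meet $B$. So there is a definable map from a subset of $B^4$ onto $V$. Pull back any semialgebraic relation along this map and apply (1). ∎

### Removing the parameters

The grading argument in the next lemma is in the spirit of Kobayashi and Nagano [KN].

**Lemma 5.4.** *Let $\Gamma$ be a group of permutations of $V$ forming a semialgebraic family. Suppose that $\Gamma$ contains $T$ and the positive scalars, and that $\Gamma\cap \mathrm{GL}(V)$ is irreducible. Then $T$ is the only nontrivial abelian normal subgroup of $\Gamma$.*

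*Proof.* By (F5), $\Gamma$ is a Lie group, the stabilizer $\Gamma_0$ of $0$ is closed, and $T\to\Gamma$ is analytic. The equivariant bijection $T\to\Gamma/\Gamma_0$ is then an analytic diffeomorphism. So $\Gamma$ acts analytically on $V$. Its Lie algebra $\mathfrak a$ is a finite-dimensional algebra of complete analytic vector fields, containing the algebra $\mathfrak t$ of constant fields.

The space $\mathfrak a$ is invariant under dilations. By rescaling and taking limits, it contains the homogeneous Taylor components of each of its elements. Being finite-dimensional, it consists of polynomial fields.

Suppose $\mathfrak a$ is semisimple. A constant field $e=v\ne0$ is ad-nilpotent, so the Jacobson–Morozov theorem gives $f\in\mathfrak a$ with $[e,[e,f]]=-2e$. The quadratic component $f_2\in\mathfrak a$ then satisfies $f_2(sv)=-s^2v$. Its flow on $\mathbb Rv$ is incomplete, a contradiction.

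So $\mathfrak a$ has a nonzero abelian ideal $\mathfrak n$ invariant under all automorphisms. Repeated brackets with constant fields show that $\mathfrak n\cap\mathfrak t\ne0$, and irreducibility gives $\mathfrak t\subseteq\mathfrak n$. Only constant fields commute with $\mathfrak t$, so $\mathfrak n=\mathfrak t$. Thus $T$ is normal in $\Gamma$.

Let $N\ne1$ be an abelian normal subgroup. Since $T$ is its own centralizer and $[N,T]\subseteq N\cap T$, we have $N\cap T\ne1$. This subgroup is invariant under positive scalars, so it is a subspace. By irreducibility it is $T$. As $N$ is abelian, $N=T$. ∎

**Proof of Theorem C.** The implications (a)⇒(b)⇒(d) are clear. Proposition 4.1 gives (b)⇒(c). Proposition 4.2 gives (d)⇒(c) when there is a reflection.

Assume (c). By Lemma 5.3, the standard coordinates are definable. So there is a $\emptyset$-family of ordered fields $F_b$ and bijections $\phi_b:V\to F_b^d=\mathbb R^d$ with $\phi_c=\mathrm{id}$ for some $c$. Every $\alpha\in\Gamma=\operatorname{Aut}M$ satisfies $\phi_{\alpha c}=\alpha^{-1}$. Hence $\Gamma$ consists of those $\phi_b$ that preserve $M$, and it is a semialgebraic family.

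Let $A$ be the set of $b$ such that, in the coordinates $\phi_b$, all translations and positive scalars preserve $M$ and the linear maps preserving $M$ act irreducibly. The language is finite, so $A$ is definable without parameters. It contains $c$.

For $b\in A$, Lemma 5.4 applies to both $\Gamma$ and $\phi_b\Gamma\phi_b^{-1}$. Therefore $\phi_bT\phi_b^{-1}=T$. So $\phi_b-\phi_b(0)$ is additive and semialgebraic, hence linear. It follows that $\mathrm{Bw}(x,y,z)$ holds exactly when $\phi_b(y)$ lies between $\phi_b(x)$ and $\phi_b(z)$ for some $b\in A$. This definition uses no parameters. ∎

## 6. The strongly minimal case

**Theorem 6.1.** *Suppose some $v\in V$ has an open $H$-orbit, and the identity component of its stabilizer in $H$ fixes only the multiples of $v$. If $M$ is strongly minimal, then $M$ is $(V,=)$ or $\mathrm{Lin}(K/k)$ for a Galois extension $K/k$ of subfields of $\mathbb R$.*

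*Proof.* Let $L=\mathbb Rv$. A finite set definable over $L$ is fixed pointwise by the connected stabilizer, so it lies in $L$. Thus $L$ is infinite and algebraically closed. By strong minimality, it is the universe of an elementary substructure $N$. By (F2), $N$ and $M$ are 1-based. Identify $L$ with $\mathbb R$. The maps $x\mapsto ax+b$ with $a>0$ are automorphisms of $N$.

*Step 1: correspondences.* A *correspondence* is an infinite $N$-definable subset of $L^2$ with finite fibres in both directions. It is a finite union of strongly minimal correspondences. By 1-basedness, each of these agrees, up to a finite set, with a correspondence definable over an imaginary $e$ of Morley rank at most one over $\emptyset$, namely its canonical base.

Let $Z$ be any correspondence definable over an imaginary $e$ of rank at most one. A rank-one set in $N^{eq}$ is in finite-to-finite correspondence with a subset of $L$, so it has semialgebraic dimension one. The stabilizer of $e$ in the group $\{ax+b:a>0\}$ therefore has positive dimension. So it contains all translations, or all positive dilations about some point $p$. Accordingly, one of the following holds:

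- *translation type:* $Z=\{(x,y):y-x\in D\}$ for a finite set $D$;
- *dilation type:* $Z$ is a finite union of open rays from $(p,p)$, possibly together with $(p,p)$.

Suppose every correspondence lies in the diagonal up to a finite set. Then $\mathrm{acl}(A)=A$ for all $A\subseteq L$. Indeed, $\mathrm{acl}(\emptyset)=\emptyset$ by transitivity. If $y\in\mathrm{acl}(A)\setminus A$ with $A$ minimal, and $x\in A$, then by exchange $(x,y)$ lies on an off-diagonal correspondence defined over $A\setminus\{x\}$. So all tuples of distinct elements of a given length are independent and have the same type. Hence $N$ and $M$ are pure sets.

Otherwise, there is a correspondence $Z$ of one of the two types that is not contained in the diagonal. Suppose it has dilation type, say with $p=0$. Then it contains a ray of slope $\mu\ne0,1$. The correspondence
$$\{(x,x'):\exists y\ \big((x,y)\in Z,\ (x',y)\in Z+(1,1)\big)\}$$
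contains half of the line $x'=x+1-1/\mu$. A strongly minimal component meeting this half-line in an infinite set cannot have dilation type, even after a finite change.

In either case we obtain a correspondence $Z_e=\{y-x\in D\}$ with $D\not\subseteq\{0\}$, definable over some $e$ of rank at most one. By symmetrizing and removing the diagonal, we may assume $D=-D$ and $0\notin D$.

*Step 2: the midpoint.* Choose a set $E\ni e$ of rank at most one, definable without parameters, such that every $Z_{e'}$ with $e'\in E$ is a loopless $|D|$-regular graph. No $Z_{e'}$ has dilation type, since $p$ would have no neighbours. So all have translation type.

The family contains all positive dilates of $Z_e$. If $t$ is the ratio of the largest to the smallest positive element of $D$, then $D\cap tD$ has exactly two elements. Hence the 2-regular graphs of the form $Z_{e'}\cap Z_{e''}$ are exactly the graphs $|x-y|=c$ with $c>0$. The midpoint of two distinct points is their common neighbour in one of these graphs. So the midpoint operation is a concept of $N$.

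The same formula defines an operation $*$ on $V$. By elementarity,
$$(a*b)*(a'*b')=(a*a')*(b*b').$$
By invariance, $x*y=(x+y)/2$ whenever $x-y$ lies in the open cone $\pm Hv$. For arbitrary $x,y$, take $a,b=x\pm2tv$ and $a',b'=y\pm tv$ with $t$ large. The left side of the identity is then $x*y$. Every operation on the right is a true midpoint, so the right side is $(x+y)/2$. Hence the midpoint, and with it $x-y+z$, is a concept of $M$.

*Step 3: all concepts are $K$-affine.* Name the point $0$ and apply (F6) to $(V,+)$. Definable subgroups of $V^n$ are semialgebraic, hence real subspaces. They are divisible, hence connected, and so definable over $\mathrm{acl}^{eq}(0)$. The connected group $H$ therefore preserves them.

A linear map commuting with $H$ sends $v$ into $\mathbb Rv$, so it is a scalar. Consequently every $H$-invariant subspace of $V^n$ is given by equations $\sum\lambda_ix_i=0$ with real coefficients. Let $K$ be the field of all $\lambda$ for which $x\mapsto\lambda x$ is definable. Put the equations of a definable subgroup in reduced echelon form, and set all but one free variable to zero. This shows that their coefficients lie in $K$.

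A concept $R$ is a Boolean combination of cosets of such subgroups. It is invariant under positive scalars, and a line through $0$ meets a coset missing $0$ at most once. So all cosets missing $0$ can be replaced by the empty set. Also, $R(x_1,\dots,x_n)$ is equivalent to $R(0,x_2-x_1,\dots,x_n-x_1)$. Hence $R$ is $K$-affine.

*Step 4: the Galois group.* Let $M^*$ be a sufficiently saturated and homogeneous elementary extension. Its definable additive endomorphisms are definable over $\mathrm{acl}^{eq}(0)$ by (F6), so they are exactly the extensions of the scalars in $K$. Thus $\operatorname{Aut}(M^*/0)$ acts on the field $K$ by conjugation, with finite orbits. Let $k$ be the fixed field. Then $K/k$ is Galois, and the image of the action is dense in $\operatorname{Gal}(K/k)$.

An automorphism inducing $\sigma$ carries the extension of a $K$-affine relation $R$ to that of $R^\sigma$. So $R$ is definable over the point $0$ exactly when it is fixed by $\operatorname{Gal}(K/k)$. By translation invariance, the parameter $0$ can be replaced by a quantified variable. Hence $M=\mathrm{Lin}(K/k)$. ∎

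## 7. Proofs of Corollary B and Theorem A

Let $H_q$ be the product of the positive scalars and the identity component $\mathrm{SO}^\circ(q)$. The group $T\rtimes H_q$ is admissible if $d\ge3$ or $q$ is definite.

For $d\ge3$, the hypothesis of Theorem 6.1 holds for any $v$ with $q(v)\ne0$. Its orbit is open, and $\mathrm{SO}^\circ(v^\perp)$ fixes no nonzero vector of $v^\perp$. The hypothesis also holds for $H=\mathrm{GL}^+(V)$ and every $d\ge2$.

**Lemma 7.1.** *Suppose $d\ge3$ or $q$ is definite. Let $R$ be a semialgebraic relation invariant under similarities, but not under all affine maps. Then the only affine maps preserving $R$ are similarities, and $\equiv$ is a concept of $(V,\mathrm{Bw},R)$.*

*Proof.* Let $H'$ be the semialgebraic group of linear maps preserving $R$. The $\mathfrak{so}(q)$-module $\mathfrak{gl}(V)/(\mathbb R\oplus\mathfrak{so}(q))$ is the module of traceless self-adjoint operators, which is irreducible. So the Lie algebra of $H'$ is $\mathfrak{gl}(V)$ or $\mathbb R\oplus\mathfrak{so}(q)$.

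In the first case $H'=\mathrm{GL}(V)$, because $H'$ contains a reflection. This is excluded. So $H'$ normalizes $\mathfrak{so}(q)$. The quadratic forms invariant under $\mathfrak{so}(q)$ are the multiples of $q$, so its normalizer consists of similarities.

From $\mathrm{Bw}$ one defines coordinates relative to an affine frame, uniformly in the frame. Call a frame *adapted* if every map that is a similarity in its coordinates preserves $R$. This is a first-order condition, and the standard frame satisfies it. An affine map taking the standard frame to an adapted frame conjugates the similarity group into itself. Its linear part therefore normalizes $\mathfrak{so}(q)$, and it is a similarity. So $\equiv$ is defined by computing $q$ in any adapted frame. ∎

**Proof of Corollary B.** Clearly (1)⇒(2)⇒(3). Assume (3). All relations of the structures in Theorem 6.1 are affinely invariant, so $(V,R)$ is not strongly minimal. By Theorem C, $\mathrm{Bw}$ is a concept of $(V,R)$. By Lemma 7.1, so is $\equiv$. ∎

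**Proof of Theorem A.** Let $M$ be a reduct of $\mathcal E_q$ with $d\ge3$, or of $\mathrm{Aff}$ with $d\ge2$.

Suppose $M$ is not strongly minimal. Then $\mathrm{Aff}\le M$ by Theorem C. If all relations of $M$ are affinely invariant, the Erlangen theorem gives $M=\mathrm{Aff}$. Otherwise Lemma 7.1 gives $M=\mathcal E_q$.

Suppose $M$ is strongly minimal and not a pure set. Then $M=\mathrm{Lin}(K/k)$ by Theorem 6.1. For each $\lambda\in K$ it has the relation
$$R_\lambda(x,y,z)\iff z-x=\lambda'(y-x)\ \text{ for some conjugate }\lambda'\text{ of }\lambda\text{ over }k.$$
This relation is field-definable. So $\lambda$ lies in a finite field-definable set and is algebraic.

Conversely, let $K/k$ be a Galois extension of fields of real algebraic numbers. The $K$-affine relations are field-definable and affinely invariant, so $\mathrm{Lin}(K/k)\le\mathrm{Aff}$ by the Erlangen theorem. Every $\sigma$-semilinear bijection with $\sigma\in\operatorname{Gal}(K/k)$ is an automorphism of $\mathrm{Lin}(K/k)$. Some of these are not real-affine, so the inequality is strict. The midpoint relation shows that $\mathrm{Lin}(K/k)$ is not a pure set.

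If $K\subseteq K'$ and $k\subseteq k'$, then $\operatorname{Gal}(K'/k')$ restricts into $\operatorname{Gal}(K/k)$. So $\mathrm{Lin}(K/k)\le\mathrm{Lin}(K'/k')$.

For the converse, assume only that every automorphism of $\mathrm{Lin}(K'/k')$ preserves $\mathrm{Lin}(K/k)$. If $\lambda\in K\setminus K'$ and $y\ne0$, the $K'$-linear bijections fixing $y$ send $\lambda y$ to infinitely many points. This contradicts the finiteness of $\{z:R_\lambda(0,y,z)\}$. So $K\subseteq K'$. For $\lambda\in k$, invariance of $R_\lambda$ gives $\sigma\lambda=\lambda$ for all $\sigma\in\operatorname{Gal}(K'/k')$. So $k\subseteq k'$.

Together with the existence of non-affine automorphisms, this proves that $\operatorname{Aut}M'\subseteq\operatorname{Aut}M$ implies $M\le M'$ when $M'=\mathrm{Lin}(K'/k')$. For the other three choices of $M'$, the implication is immediate from the list. The reverse implication always holds. ∎

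**The Euclidean plane.** Theorem C and Lemma 7.1 apply here too. So every reduct of the Euclidean plane is $\mathrm{Aff}$, is $\mathcal E_q$, or is strongly minimal.

For example, identify $V$ with $\mathbb C$. A ternary concept $R$ can serve as the only primitive notion exactly when it is not affinely invariant and $\{z:R(0,1,z)\}$ is infinite and coinfinite. Indeed, if that set is finite or cofinite, then $R$ is definable in the complex field, so $(V,R)$ is strongly minimal. This explains the Beth–Tarski exception.

## 8. The three problems of Madarász, Stannett and Székely

Over a field or ordered field $F$, a *field-definable coordinate geometry* is a structure on $F^d$ with field-definable relations that has collinearity, respectively betweenness, as a concept. It is *FFD* if it has finitely many relations. The problems in [MSS1] are:

1. Does the Erlangen theorem, with its corollaries, hold for all field-definable coordinate geometries?
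2. Do the concept-sets of FFD geometries form a lattice?
3. Is the intersection of two such concept-sets again one?

**Proposition 8.1.** *For every $d\ge2$, all three answers are yes over real closed fields and no over $\mathbb Q_p$.*

*Proof.* Over a real closed field, the descending chain condition in (F5) applies. So finitely many relations of a given geometry define its lines and determine its affine automorphism group. By the Erlangen theorem, they define all its other relations. Thus every field-definable coordinate geometry has the same concepts as an FFD one. This answers (1). Applying it to the structure whose relations are the concepts common to two FFD geometries answers (3). Joins clearly exist, so (2) follows.

Over $\mathbb Q_p$, the groups $U_n=1+p^n\mathbb Z_p$, $n\ge1$, are field-definable. So are the groups $p^{\mathbb Z}U_n$. Each has finite index in $\mathbb Q_p^\times$, so it is a finite union of cosets, with rational representatives, of the $N$-th powers for some $N$.

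For (1), expand collinearity by the unary relations $\{0\}$ and $U_ne_i$, for all $n$ and all standard basis vectors $e_i$. The only affine automorphism is the identity. But any finitely many of these relations are preserved by the scalars in some $U_n$. So the field-definable relation $\{e_1\}$ is not a concept.

For (2) and (3), note that every field-definable group $S$ of affine maps is the affine automorphism group of an FFD geometry: add the $S$-orbit of the standard frame as a relation. By the Erlangen theorem, FFD concept-sets therefore correspond to such groups, with inclusion reversed. Consider the involutions
$$s(x_1,x_2)=(x_2,x_1),\qquad s'(x_1,x_2)=(px_2,x_1/p),$$
which fix the other coordinates. Both lie in each of the field-definable groups
$$S_n=\{\operatorname{diag}(t,t^{-1},1,\dots,1):t\in p^{\mathbb Z}U_n\}\rtimes\langle s\rangle,$$
and $\bigcap_nS_n=\langle s,s'\rangle$. A least field-definable group containing $s$ and $s'$ would therefore make $p^{\mathbb Z}$ definable. This is impossible, since infinite definable subsets of $\mathbb Q_p$ have interior [Mac]. So the geometries of $\langle s\rangle$ and $\langle s'\rangle$ have no greatest FFD lower bound. ∎
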